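\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The exponent $1/3$ in the four-color cyclic cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the four-color cyclic cellular automaton on $\Z$, the density of color changes is predicted to decay like $t^{-1/3}$. We prove the upper bound $Ct^{-1/3}$ for independent uniform colors, and more generally for independent symmetric color differences. The bound is sharp when the differences $\pm1$ are rare, and there is a second phase in which clustering is faster. For uniform colors the matching lower bound remains open, but we show that it follows from any lower bound $t^{-\beta}$ with $\beta<2/5$. The proofs adapt a renewal argument from the bullet problem.
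\end{abstract}

\maketitle

\section{Introduction}

Paint each site of $\Z$ with a color from $\Z/4\Z$. At every integer time, each site of color $c$ that has a neighbor of color $c+1$ takes the color $c+1$. This is the \emph{four-color cyclic cellular automaton}. From a random start it forms ever longer intervals of one color, and the \emph{clustering problem} is to find how fast. The answer for three colors has been known since 1992 \cite{F92}. For four colors, the density of color changes is predicted to decay like $t^{-1/3}$ \cite{FKB1,FKB2}. We prove the predicted upper bound, and show that its sharpness depends on the initial law.

Let $X_t(x)$ be the color of $x$ at time $t$. A site \emph{steps} when it changes color. Edge $x$ joins the sites $x-1$ and $x$, and carries the letter $0$, $\sL$, $\sB$ or $\sR$ according as $X_t(x)-X_t(x-1)$ is $0$, $1$, $2$ or $3$. Thus a site steps exactly when it has an $\sR$ on its left or an $\sL$ on its right. We call $\sL$ and $\sR$ \emph{movers} and $\sB$ a \emph{blockade}. The rule translates as follows.
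\begin{itemize}
\item An $\sL$ moves left and an $\sR$ moves right, at unit speed. They annihilate when they meet or would cross.
\item A mover that reaches a blockade destroys it, takes its place and reverses direction.
\item If two movers reach a blockade at the same time, both vanish and the blockade stays.
\end{itemize}
We take the initial letters i.i.d.\ with
$$\P[\sL]=\P[\sR]=a>0,\qquad \P[\sB]=p>0,\qquad 2a+p\le 1.$$
Independent uniform colors correspond to $a=p=1/4$. Put $\rho(t)=\P[X_t(0)\ne X_t(1)]$. Constants $c,C>0$ may depend on $a$ and $p$ unless we say otherwise, and $\asymp$ means equality up to such constants.

\begin{thm}\label{thm:upper}
For all $a$ and $p$, and in particular for independent uniform colors,
$$\rho(t)\le Ct^{-1/3}\qquad\text{for all }t\ge1.$$
\end{thm}

The exponent cannot be improved for this family, although it is not always attained.

\begin{thm}\label{thm:phases}
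The automaton has at least two phases.
\begin{enumerate}[(i)]
\item For each $p\in(0,1)$ there is $a_0>0$ such that $\rho(t)\asymp t^{-1/3}$ whenever $a\le a_0$.
\item If $p\le a/100$, then $\rho(t)\le Ct^{-1/2}\log t$ for all $t\geq 2$.
\end{enumerate}
\end{thm}

We have not proved that uniform colors belong to the first phase. Part (ii) shows that a proof would have to use the numerical values of $a$ and $p$. The next result excludes every exponent slightly above $1/3$. Write $\P_n$ for the law of the process on a ring of $n$ edges with i.i.d.\ letters.

\begin{thm}\label{thm:gap}
For all $a$ and $p$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\rho(t)\asymp t^{-1/3}$.
\item For some $\beta<2/5$, we have $\rho(t)\ge t^{-\beta}$ for all large $t$.
\item $\sum_{n\ge1} n^{-1}\,\P_n[\text{at least two movers survive forever}]<\infty$.
\end{enumerate}
\end{thm}

So if $\rho(t)=t^{-\beta+o(1)}$, then $\beta=1/3$ or $\beta\ge2/5$. Simulations with uniform colors give values between $1/3$ and about $0.35$ \cite{F92,FKB2}.

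\subsection{Applications to ballistic annihilation}

The letters form a three-velocity ballistic annihilation in which a stationary particle reflects the particle that destroys it. Let $b(t)$ and $\mu(t)$ be the densities of blockades and movers. Both are nonincreasing, and $\rho=b+\mu$. The prediction of \cite{FKB1,FKB2} is that they have exponents $1/3$ and $2/3$. We obtain both exponents in the first phase.

\begin{cor}\label{cor:ba}
In the setting of Theorem~\ref{thm:phases}(i), for $t\ge2$,
$$b(t)\asymp t^{-1/3}\qquad\text{and}\qquad ct^{-2/3}\le\mu(t)\le Ct^{-2/3}\sqrt{\log t}.$$
In the setting of Theorem~\ref{thm:phases}(ii), $b(t)\asymp t^{-1}$.
\end{cor}

Without reflection, the phase transition separates survival of the blockades from their extinction \cite{HST}. With reflection they always die out, and the transition appears in the exponent.

\subsection{History}

Bramson and Griffeath \cite{BG} introduced cyclic particle systems in continuous time, and proved that on $\Z$ they fixate exactly when there are at least five colors. Fisch proved the same for the automaton \cite{F90}. He then showed that with three colors $\rho(t)$ has order $t^{-1/2}$ \cite{F92}. In that case there are no blockades, and the question reduces to one about a random walk.

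For four colors, Frachebourg, Krapivsky and Ben-Naim \cite{FKB1,FKB2} obtained the exponents $1/3$ and $2/3$ from a scaling argument. The closest rigorous results are qualitative. Hellouin de Menibus and Sablik \cite{HS} studied the limit measures of cyclic automata, and Foxall and Lyu \cite{FL} proved clustering in continuous time for three and four colors. We know of no earlier polynomial upper bound on $\rho(t)$ for four colors.

Our method comes from the bullet problem. Dygert, Kinzel, Junge, Raymond, Slivken and Zhu \cite{bullets} observed that the bullets behind a collision are i.i.d.\ again beyond a finite window of dependence. They turned this into a recursive inequality for a survival time, in which slow bullets act as shields. Related recursions later located the transition in symmetric three-velocity ballistic annihilation \cite{HST}, and were extended to asymmetric and coalescing systems \cite{JL,CBA}. The new difficulty here is that one mover can reverse many times and destroy many blockades.

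\subsection{Overview of proofs}

Let $q(t)^2$ be the density of sites that have not stepped by time $t$. These sites are renewal points, and $b(t)\asymp q(t)^2$. We compare the line with rings, using the cyclic counting familiar from Spitzer's identity \cite{S}. This shows that a gap between renewal points contains an odd number of movers with probability at least $2aq(t)^2$. An odd number of movers cannot all annihilate, so one of them keeps destroying blockades. This gives a recursive inequality: $q$ drops by a constant factor within time $Cq(t)^{-6}$.

To control the movers we need the renewal of \cite{bullets}. The first mover to reach the end of a half-line is produced by a finite word, which we call a \emph{shot}. The letters behind the shot are constrained only by having to leave its endpoint undisturbed for an explicit time. Iterating this bounds the number of movers that travel together.

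For the lower bound we use a blockade as a shield. It absorbs two shots that overlap in time, which forces such pairs to be rare. Long shots must then be spread over long times, and this limits the rate at which blockades are destroyed.

\section{Decay of the blockades}

\subsection{Renewal at fresh sites}

A word $w$ of length $|w|=n$ labels the edges of the path with sites $0,\dots,n$. Running $w$ \emph{in isolation} means running the automaton on this path. Infinite words are treated in the same way. Let $P(w)$ be the product of the probabilities of the letters of $w$. Call $w$ \emph{odd} or \emph{even} according to its number of movers. We regard a ring as a periodic labeling of the edges of $\Z$. Its parity does not change with time.

A site is \emph{fresh} at time $t\le\infty$ if it has not stepped by then. Let $\tau(w)$ be the first time that site $0$ steps when $w$ is run in isolation. For an infinite i.i.d.\ word, set $q(t)=\P[\tau>t]$.

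\begin{lemma}\label{lem:cut}
Cut a word, or $\Z$, at a set $F$ of sites, each becoming an end of the adjacent pieces. All sites of $F$ are fresh at time $t$ if and only if they are fresh at time $t$ in every piece run in isolation. In that case the pieces evolve as in isolation up to time $t$.
\end{lemma}

\begin{proof}
While no site of $F$ has stepped, the pieces evolve as in isolation. A site of $F$ then steps if and only if one of its two edges makes it step, that is, if and only if it steps in one of its pieces. Now use induction on time.
\end{proof}

By independence and reflection symmetry, a site of $\Z$ is fresh at time $t$ with probability $q(t)^2$.

We next lift the colors to integers. Fix a finite \emph{horizon} $t$. Give the initial letters $0,\sL,\sR$ the increments $0,+1,-1$. Give a blockade the increment $+2$ if it turns into an $\sL$ by time $t$, the increment $-2$ if it turns into an $\sR$ by time $t$, and $0$ otherwise. Let $h_0$ be a function on sites with these increments. The \emph{height} $h_s(x)$ is $h_0(x)$ plus the number of steps of $x$ by time $s$.

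Checking each type of edge shows that, for $s\le t$, neighboring heights differ by at most $2$. They differ by $+1$ exactly across an $\sL$, and by $-1$ exactly across an $\sR$. So, up to the horizon,
\begin{equation}\label{eq:rule}
\text{a site steps if and only if a neighbor is exactly one higher.}
\end{equation}

\begin{lemma}\label{lem:fresh}
Between any two blockades present at time $t$ there is a fresh site. Moreover, for $t\geq1$,
$$p\,q(t)^2\le b(t)\le q(t)^2\qquad\text{and}\qquad q(t)^2\ge \frac1{16t}.$$
\end{lemma}

\begin{proof}
Use the horizon $t$. The heights on the two sides of a surviving blockade stay equal. By \eqref{eq:rule}, the maximal height between two such blockades never increases, so a site that attains it initially is fresh. This gives $b(t)\le q(t)^2$. A blockade survives if both of its endpoints are fresh, which gives the lower bound on $b(t)$.

Let $m_j$ be the maximum of $h_0$ on $[jt,(j+1)t)$. The increment of an edge depends only on the letters within distance $t$. Hence the events $\{m_1\ge m_0\}$ and $\{m_4\ge m_5\}$ are independent. Each has probability at least $1/2$ by reflection symmetry. When both occur, some site of $[t,5t)$ maximizes $h_0$ within distance $t$ of itself, and is fresh by \eqref{eq:rule}. So $4t\,q(t)^2\ge1/4$.
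\end{proof}

For $t\le\infty$, a \emph{$t$-cell} is a nonempty finite word whose fresh sites at time $t$, in isolation, are exactly its two ends. Let
$$A_t(z)=\sum_{t\text{-cells }w}P(w)z^{|w|},$$
and let $\tilde A_t(z)$ be the same sum with a minus sign on odd words.

Let $K_t$ be the number of fresh sites of a ring. Given $K_t=k\ge1$ and the parity, site $0$ is fresh with probability $k/n$. By Lemma~\ref{lem:cut}, for any property $Q$ of the length and parity,
\begin{equation}\label{eq:cyclic}
\sum_{n\ge1}\frac1n\,\P_n[K_t=k,\ Q]=\frac1k\sum_{\substack{t\text{-cells }w_1,\dots,w_k\\ w_1\cdots w_k\text{ has }Q}}P(w_1\cdots w_k).
\end{equation}
Define
$$\Psi^0_t(z)=\sum_{n\ge1}\frac{z^n}{n}\P_n[K_t=0,\text{ even}],\qquad \Psi^1_t(z)=\sum_{n\ge1}\frac{z^n}{n}\P_n[K_t=0,\text{ odd}].$$
We omit the argument when $z=1$. Put $\gamma=1-4a\in(-1,1)$, so that $\P_n[\text{odd}]=(1-\gamma^n)/2$. Summing \eqref{eq:cyclic} over $k$ gives, for $0\le z<1$,
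\begin{equation}\label{eq:spitzer}
1-A_t(z)=(1-z)e^{\Psi^0_t(z)+\Psi^1_t(z)},\qquad 1-\tilde A_t(z)=(1-\gamma z)e^{\Psi^0_t(z)-\Psi^1_t(z)}.
\end{equation}

Let $t$ be finite. Given that $0\in\Z$ is fresh, the word up to the next fresh site equals a given $t$-cell $w$ with probability $P(w)$. So $P$ is a probability measure on $t$-cells, and by Kac's lemma its mean length is $q(t)^{-2}$. Let $o_t$ be the probability of an odd cell. Letting $z\uparrow1$ in \eqref{eq:spitzer} yields
\begin{equation}\label{eq:odd}
q(t)^{-2}=e^{\Psi^0_t+\Psi^1_t},\qquad o_t=\frac{1-\tilde A_t(1)}2=2a\,q(t)^2e^{2\Psi^0_t}.
\end{equation}

\subsection{A recursive inequality}

\begin{lemma}\label{lem:ring}
Suppose a ring of $n$ edges has at most $k$ blockades at time $t$. At time $t+(k+1)n$ it has no movers or no fresh sites.
\end{lemma}

\begin{proof}
In one of the next $k+1$ periods of length $n$, no blockade is destroyed. A mover that survives this period makes a full turn, so every site steps.
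\end{proof}

In particular $K_\infty=K_{2n^2}$, and this number is $0$ on odd rings. So all $\infty$-cells are even. Multiplying the identities in \eqref{eq:spitzer} gives
\begin{equation}\label{eq:sqrt}
1-A_\infty(z)=\sqrt{(1-z)(1-\gamma z)}\;e^{\Psi^0_\infty(z)}.
\end{equation}

\begin{prop}\label{prop:rec}
If $T\ge10\,o_t^{-2}q(t)^{-2}$, then $q(t+T)^2\le e^{-1/8}q(t)^2$.
\end{prop}

\begin{proof}
Write $o=o_t$ and $q=q(t)$. Take $k$ independent $t$-cells, where $1\le k\le1+1/(2o)$. Exactly one of them is odd with probability $ko(1-o)^{k-1}\ge ko/2$.

An odd cell has mean length at most $1/(oq^2)$. If $k\ge2$, then $o\le1/2$ and an even cell has mean length at most $2/q^2$. Given that exactly one cell is odd, the total length $n$ therefore has mean at most $2/(oq^2)$. With conditional probability at least $1/2$ we have $n\le4/(oq^2)$, and then $(k+1)n\le T$.

By Lemma~\ref{lem:fresh}, the ring formed by these cells has at most $k$ blockades at time $t$. It is odd, so $K_{t+T}=0$ by Lemma~\ref{lem:ring}. There are at least $1/(2o)$ admissible values of $k$. By \eqref{eq:odd} and \eqref{eq:cyclic},
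$$\log\frac{q(t)^2}{q(t+T)^2}=\sum_{n\ge1}\frac1n\P_n[K_t\ge1,\ K_{t+T}=0]\ge\frac1{2o}\cdot\frac o4=\frac18.\qedhere$$
\end{proof}

We now iterate. Let $t_0=t\ge1$ and $t_{j+1}=t_j+\lceil10\,o_{t_j}^{-2}q(t_j)^{-2}\rceil$. If $J$ is the last index with $t_J\le2t$, then
\begin{equation}\label{eq:iterate}
t\le20\sum_{j\le J}o_{t_j}^{-2}q(t_j)^{-2},\qquad q(t_j)^{-2}\le e^{-(J-j)/8}q(2t)^{-2}.
\end{equation}
Since $\Psi^0_t$ is nondecreasing in $t$, substituting \eqref{eq:odd} gives
\begin{equation}\label{eq:decay}
q(2t)^6\le \frac Ct\,e^{-4\Psi^0_t}.
\end{equation}
In particular $b(t)\le q(t)^2\le Ct^{-1/3}$.

\section{Decay of the movers}

\subsection{Renewal behind a shot}

Let $N_s(v)$ be the number of steps of site $0$ by time $s$ when $v$ is run in isolation, with $N_s=0$ for $s\le0$. A finite word $w$ is a \emph{shot} if $\tau(w)<\infty$ and, with horizon $\tau(w)$ and $h_0(0)=0$, its right end is its only site of positive initial height. Write $h^w$ for these heights. The \emph{delay} of $w$ is $r(w)=\tau(w)-|w|$. It plays the role of the window of dependence in \cite{bullets}. For example, $\sL$ is a shot with delay $0$, and $\sR\sB$ is a shot with delay $1$.

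\begin{lemma}\label{lem:shot}
\leavevmode
\begin{enumerate}[(i)]
\item If $w$ is a shot, then $r(w)\ge0$, $h^w_0(|w|)=1$, and $h^w_u(x)=1$ whenever $u\ge\tau(w)-x$.
\item Let $w$ be a shot and let $\tau(v')>r(w)$. In $wv'$, the sites of $v'$ evolve as in isolation, and a site $x\le|w|$ has height
$$h^w_u(x)+N_{u-|w|+x}(v')$$
at time $u$. The blockades of $w$ are destroyed as in isolation, and $\tau(wv')=\tau(w)$.
\item Every finite or infinite word $v$ with $\tau(v)<\infty$ has exactly one factorization $v=wv'$ as in (ii).
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau(v)=s<\infty$. Use the horizon $s$ and set $h_0(0)=0$. Let $\sigma(x)$ be the first time that $x$ has positive height, so $\sigma(0)=s$. Suppose that $\sigma(x)>0$, and that $x=0$ or $\sigma(x)<\sigma(x-1)$. The step at time $\sigma(x)$ is then caused by the right neighbor, so
\begin{equation}\label{eq:trace}
h_{\sigma(x)-1}(x+1)=1\qquad\text{and}\qquad\sigma(x+1)<\sigma(x).
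\end{equation}
By induction, \eqref{eq:trace} holds for all $x<\ell$, where $\ell$ is the first site of positive initial height. Thus $h_0(\ell)=1$, $\ell\le s$, and $\sigma(x)\le s-x$ for $x\le\ell$. Also, for $x<\ell$, edge $x+1$ carries an $\sL$ at time $\sigma(x)-1$, so any blockade there has been destroyed by then. If $v$ is a shot, no height can exceed $1$. This proves (i).

For (ii), put $s=\tau(w)$ and $\ell=|w|$, and call the displayed function $g_u(x)$. We check that it obeys the rule. For $u\le s-x$ it equals $h^w_u(x)$, so the updates with $u<s-x$ are correct. For $u\ge s-x$ we have $g_u(x)=1+N_{u-\ell+x}(v')$. The left neighbor is then lower by $0$, $1$ or $2$, and causes no step. If $x<\ell$, then $g_{u+1}(x)=g_u(x+1)\in\{g_u(x),g_u(x)+1\}$, as the rule requires. Site $\ell$ is never made to step from the left, so $v'$ evolves as in isolation. The last assertions follow from the agreement for $u\le s-x$.

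For (iii), return to the first paragraph and let $w$ consist of the first $\ell$ letters of $v$. By \eqref{eq:trace}, site $x+1\le\ell$ does not reach height $2$ before time $\sigma(x)$. So site $x$ has height at least $2$ one time unit after site $x+1$ reaches that height. If site $\ell$ stepped by time $s-\ell$, site $1$ would have height at least $2$ at time $s-1$, contrary to \eqref{eq:trace}. Hence $\ell$ is fresh at time $s-\ell$.

By Lemma~\ref{lem:cut}, $\tau(v')>s-\ell$, and the evolutions of $w$ and $v$ agree on $[0,\ell]$ up to time $s-\ell$. Information travels at speed at most one, so they agree at site $x$ up to time $s-x$. Therefore $\tau(w)=s$, the initial heights agree, and $w$ is a shot. The factorization is unique because, by (ii), $|w|$ must be the first site of positive initial height in $v$.
\end{proof}

A \emph{train} is a sequence of shots $w_1,\dots,w_k$ with $\tau(w_{i+1})>r(w_i)$ for $i<k$. By the lemma, a word whose left end steps at least $k$ times begins with a train of $k$ shots. The $i$th step occurs at time
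\begin{equation}\label{eq:arrival}
|w_1|+\dots+|w_{i-1}|+\tau(w_i).
\end{equation}
The lemma also gives a recursive equation for the law of $\tau$:
\begin{equation}\label{eq:rde}
q(s)-q(t)=\sum_{\text{shots }w:\ s<\tau(w)\le t}P(w)\,q(r(w)),\qquad s\le t.
\end{equation}

\begin{lemma}\label{lem:geom}
For an infinite i.i.d.\ word, $\P[N_t\ge k]\le(1-q(t))^k$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $\P[N_t\ge k,\ \tau>s]\le q(s)(1-q(t))^k$ for all $s\le t$. The case $k=0$ is trivial. For $k\geq1$, remove the first shot $w$. The remaining word has $N_t\ge k-1$ and $\tau>r(w)$. By the induction hypothesis and \eqref{eq:rde}, the probability is at most $(q(s)-q(t))(1-q(t))^{k-1}$. Finally, $q(s)-q(t)\le q(s)(1-q(t))$.
\end{proof}

\subsection{Counting movers}

The next lemma finds an isolated half-line behind every $\sL$.

\begin{lemma}\label{lem:source}
On $\Z$, with horizon $t$, suppose that $h_t(x)<m\le h_t(x+1)$. Let $y$ be the first site to the right of $x$ with $h_0(y)\ge m$. Then $y\le x+1+t$, the function $h_t$ is nondecreasing on $[x,y]$, and $[y,\infty)$ evolves as in isolation up to time $t$.
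\end{lemma}

\begin{proof}
Site $x$ stays below $m$. If all of $[x+1,x+1+t]$ started below $m$, then \eqref{eq:rule} would give $h_t(x+1)<m$. So $y\le x+1+t$.

Call $x'\in[x,y)$ \emph{bad} at time $s$ if $h_s(x')\ge m$ and $h_s(x')>h_s(x'+1)$. No site is bad at time $0$, and $x$ is never bad. A site can become bad only by a step caused by its left neighbor, and that neighbor was then already bad. So no site is bad up to time $t$. This gives the monotonicity, and shows that $y$ is never made to step from the left.
\end{proof}

Let $N^*_t$ be the maximum of $N_{2t}$ over the $3t$ infinite words that start at the sites $1,\dots,3t$.

\begin{prop}\label{prop:movers}
For integers $1\le\delta\le t$,
$$\mu(2t)\le\frac{2\delta}{t}\,b(t)+\frac2\delta\bigl(2+\E N^*_t\bigr).$$
\end{prop}

\begin{proof}
There are at least $t/(2\delta)$ consecutive time intervals of length $\delta$ in $[t,2t]$. During one of them, say $[u-\delta,u]$, the function $b$ drops by at most $2\delta b(t)/t$. This bounds the density of movers at time $u$ that reversed during the interval. Call the other movers \emph{straight}.

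Use the horizon $u$. Suppose the leftmost straight $\sL$ on the edges $1,\dots,\delta$ is on edge $x+1$, and put $m=h_u(x+1)$. The heights on the two sides of a mover are constant while it moves straight. Hence $h_{u-j}(x+j)=m-1$ for $0\le j\le\delta$. The site $y$ of Lemma~\ref{lem:source} therefore satisfies $\delta<y\le3t$. Also $h_0(y)\le m+1$. So the number of straight $\sL$'s on these edges is at most $h_u(y)-(m-1)\le2+N_t^*$. The $\sR$'s are handled by symmetry, and $\mu(2t)\le\mu(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A union bound in Lemma~\ref{lem:geom} gives $\E N_t^*\le(1+\log3t)/q(2t)$. Take $\delta=t$ in Proposition~\ref{prop:movers} and apply Lemma~\ref{lem:fresh}. For $t\ge2$ we obtain
\begin{equation}\label{eq:rho}
\rho(2t)\le3q(t)^2+Ct^{-1/2}\log t.
\end{equation}
The theorem follows from \eqref{eq:decay}, since $\rho$ and $q$ are nonincreasing.
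\end{proof}

\section{Survival of blockades}

\subsection{Rings without fresh sites}

The \emph{weight} of a sequence of shots is $\prod_iP(w_i)z^{|w_i|}$, where $0\le z\le1$. A train $w_1,\dots,w_k$ is \emph{cyclic} if also $\tau(w_1)>r(w_k)$. Let $W_k(t,z)$ be $1/k$ times the total weight of cyclic trains of $k$ shots with all $\tau(w_i)\le t$.

\begin{lemma}\label{lem:dead}
Let $t\le\infty$. On a ring with $K_t=0$ some mover survives forever, and for $k\geq1$,
$$\sum_{n\ge1}\frac{z^n}n\,\P_n[K_t=0,\text{ exactly $k$ movers survive forever}]=2W_k(t,z).$$
\end{lemma}

\begin{proof}
By monotone convergence we may take $t$ finite, and use it as the horizon. If $K_t=0$, no blockade is left, by Lemma~\ref{lem:fresh}. Let $k=h_0(n)-h_0(0)$. This is the number of $\sL$'s minus the number of $\sR$'s at time $t$, so exactly $|k|$ movers survive. We have $k\ne0$, since otherwise a maximum of $h_0$ would be fresh. By symmetry it suffices to count rings with $k>0$.

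Call $y$ a \emph{record} if $h_0(y)>h_0(x)$ for all $x<y$. Apply Lemma~\ref{lem:source} with $m=h_0(y)$, taking $x+1$ to be the first site with $h_t\ge m$. It shows that $[y,\infty)$ evolves as in isolation up to time $t$. Since $y$ steps by then, the word starting at $y$ begins with a shot $w$ with $\tau(w)\le t$. This shot ends at the next record, which is one higher and is fresh at time $r(w)$. So the records cut the ring into a cyclic train of $k$ shots.

Conversely, repeat such a cyclic train periodically. Applying Lemma~\ref{lem:shot}(ii) from right to left determines the evolution of any finite portion. Up to time $t$, the middle of a long portion evolves as the ring does. Hence the left end of $w_i$ first steps at time $\tau(w_i)$, we have $K_t=0$, and the records are the junctions between shots. Finally, site $0$ is a record with conditional probability $k/n$.
\end{proof}

Together with \eqref{eq:odd}, the lemma gives
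\begin{equation}\label{eq:W}
\Psi^0_t(z)=2\sum_{k\text{ even}}W_k(t,z),\qquad \Psi^1_t(z)=2\sum_{k\text{ odd}}W_k(t,z),\qquad q(t)=e^{-\sum_kW_k(t,1)}.
\end{equation}
A single shot is a cyclic train, and its ring is odd. By Lemmas~\ref{lem:dead} and~\ref{lem:ring},
\begin{equation}\label{eq:single}
\sum_{\text{shots }w:\ |w|=n}P(w)\le\frac{1-\gamma^n}{4n},\qquad \tau(w)\le2|w|^2.
\end{equation}

\subsection{A blockade as a shield}

A train is \emph{tight} if $\tau(w_i)\le\tau(w_1)$ for all $i$. Let $\Pi_z(n)$ be the total weight of tight trains $(w,w')$ of two shots with $|w|\ge n$.

\begin{lemma}\label{lem:shield}
For $n\ge1$, $0\le z\le1$ and $\zeta=\min(z,e^{-1/n})$,
$$p\,\Pi_z(n)\le\min\bigl(2a,\ 3n^{-1/2}e^{\Psi^0_\infty(\zeta)}\bigr).$$
\end{lemma}

\begin{proof}
We claim that $\sB ww'$ is an $\infty$-cell for every tight pair. By Lemma~\ref{lem:cut}, $ww'$ evolves as in isolation up to time $\tau(w)-1$. Since $\tau(w')\le\tau(w)$, Lemma~\ref{lem:shot} shows that its heights then rise from $0$ to $2$ by increments $0$ and $1$. So it contains exactly two particles, both of type $\sL$. The first reverses at the blockade and annihilates the second. Neither end of $\sB ww'$ ever steps, and every other site steps on its way to height $2$. This proves the claim. By Lemma~\ref{lem:shot}(iii), different pairs give different cells.

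Write $A_\infty(z)=\sum_kc_kz^k$. The claim gives $p\,\Pi_z(n)\le z^n\sum_{k>n}c_k$. We have $\sum_kc_k\le1$ by \eqref{eq:spitzer}, and $c_1=1-2a$. This proves the first bound. By \eqref{eq:sqrt},
$$(1-e^{-1})\sum_{k>n}c_k\le1-A_\infty(\zeta)\le\sqrt{2(1-\zeta)}\,e^{\Psi^0_\infty(\zeta)}.$$
The second bound follows, because $z^n\sqrt{1-\zeta}\le n^{-1/2}$ for either value of $\zeta$.
\end{proof}

\begin{lemma}\label{lem:spread}
If $\Pi_z(n)\le C_0n^{-1/2}$ for all $n$, then $W_1(t,z)\le\frac16\log t+C_1$ for all $t\ge1$. The constant $C_1$ depends only on $C_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:single}, the shots shorter than $t^{2/3}$ have weight at most $\frac16\log t+\frac12$.

For $n\le t$, let $x_n$ be the weight of shots with $n\le|w|<2n$ and $\tau(w)\le t$. Cover $\{1,\dots,t\}$ by at most $2t/n$ disjoint blocks of $n$ consecutive times. Suppose two of these shots have $\tau(w')\le\tau(w)$ in the same block. Then $\tau(w')>\tau(w)-n\ge r(w)$, so they form a tight pair. The Cauchy--Schwarz inequality gives
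$$x_n^2\le\frac{2t}n\cdot2\Pi_z(n)\le4C_0\,t\,n^{-3/2}.$$
Summing $x_n$ over $n=2^j\lceil t^{2/3}\rceil\le t$ bounds the weight of the remaining shots by a constant.
\end{proof}

It remains to control longer trains. Let $V_k(z)$ be the weight of tight trains of $k$ shots. Tight trains are cyclic, and every cyclic train has a tight rotation. Thus
$$W_k(\infty,z)\le V_k(z)\le kW_k(\infty,z).$$

Let $g\ge1$ be a function with $g(0)=1$ and $g(j+k)\le g(j)g(k)$. Let $H^g_z(t)$ be the total weight of trains with all $\tau(w_i)\le t$, where a train of $k\ge0$ shots receives the extra factor $g(k)$. Removing the first two shots of a tight train leaves a train with all $\tau(w_i)\le2|w_1|^2$, by \eqref{eq:single}. Grouping by the dyadic size of $|w_1|$ gives
\begin{equation}\label{eq:long}
\sum_{k\ge2}g(k)V_k(z)\le g(2)\sum_{j\ge0}\Pi_z(2^j)\,H^g_z(2^{2j+3}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
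Clearly (i) implies (ii). By Lemmas~\ref{lem:ring} and~\ref{lem:dead}, the series in (iii) equals $2\sum_{k\ge2}W_k(\infty,1)$.

Assume (ii). By \eqref{eq:rho}, $q(t)^2\ge ct^{-\beta}$ for all $t\ge1$. Then \eqref{eq:decay} gives $e^{4\Psi^0_t}\le Ct^{3\beta-1}$. Rings with at most $n$ edges have $K_\infty=K_{2n^2}$, and $\sum_{k>n}e^{-k/n}/k\le1$. Hence $\Psi^0_\infty(e^{-1/n})\le\Psi^0_{2n^2}+1$, and Lemma~\ref{lem:shield} yields
$$\Pi_1(n)\le Cn^{3\beta/2-1}.$$

Take $g\equiv1$. For each train counted by $H^g_1(t)$, consider the event that an infinite word begins with this train and the rest has $\tau>t$. These events are disjoint by Lemma~\ref{lem:shot}. Therefore $H_1^g(t)\le1/q(t)\le Ct^{\beta/2}$. The right side of \eqref{eq:long} is at most $C\sum_j2^{j(5\beta/2-1)}$, which is finite. This proves (iii).

Assume (iii). Then $\Psi^0_\infty<\infty$ by \eqref{eq:W}. Lemmas~\ref{lem:shield} and~\ref{lem:spread} give $W_1(t,1)\le\frac16\log t+C$. By \eqref{eq:W} again, $q(t)\ge ct^{-1/6}$. So $\rho(t)\ge pq(t)^2\ge ct^{-1/3}$, and Theorem~\ref{thm:upper} completes (i).
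\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}(i)]
In this proof constants depend only on $p$. Fix $\Lambda\ge1$ and put
$$g(k)=\min\bigl((5/4)^k,\Lambda\bigr),\qquad G(z)=\sum_{k\ge2}g(k)V_k(z).$$
A ring of $n$ edges has at most $n$ movers, so Lemma~\ref{lem:dead} gives $G(z)\le\Lambda\sum_{n\ge1}z^n$. Hence the power series $G$ is continuous on $[0,1)$, and $G(0)=0$.

Suppose that $G(z)\le1$. Then $\Psi^0_\infty(z)\le2$, and Lemma~\ref{lem:shield} gives $\Pi_z(n)\le C\min(a,n^{-1/2})$. Cut a train before each shot whose $\tau$ exceeds all earlier ones. The pieces are tight trains whose first shots have strictly increasing $\tau$. Using $1+x\le e^x$ for each value of this $\tau$, and then Lemma~\ref{lem:spread}, we get
\begin{equation}\label{eq:H}
H^g_z(t)\le\exp\bigl(\tfrac54W_1(t,z)+G(z)\bigr)\le Ct^{5/24}.
\end{equation}
Now \eqref{eq:long} gives
$$G(z)\le C\sum_{j\ge0}2^{5j/12}\min(a,2^{-j/2})\le Ca^{1/6}.$$
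Choose $a_0$ so that the last bound is at most $1/2$ for $a\le a_0$. Then $G$ takes no value in $(1/2,1]$, so by continuity $G\le1/2$ on $[0,1)$. Letting $z\uparrow1$ verifies condition (iii) of Theorem~\ref{thm:gap}.
\end{proof}

\section{Rare blockades vanish quickly}

We now show that odd cells remain common when $p$ is small. Call a shot \emph{prompt} if its delay is $0$, and \emph{late} otherwise. The \emph{mirror image} of a word reverses it and exchanges $\sL$ and $\sR$.

\begin{lemma}\label{lem:late}
Every late shot has the form $e\,v_1\,\sB\,v_2$ with the following properties, for some $j\ge0$. The word $e$ is a possibly empty concatenation of $\infty$-cells. The word $v_1$ is the mirror image of a train of $j+1$ shots, and $v_2$ is a train of $j$ shots. The first $j$ times \eqref{eq:arrival} of the two trains coincide.
\end{lemma}

\begin{proof}
Use the notation $s,\ell,\sigma$ from the proof of Lemma~\ref{lem:shot}. Let $y$ be the last site with $\sigma(y)=s-y$. The shot is late, so $y<\ell$. Also $\sigma(x)=s-x$ for all $x\le y$.

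Put $u=s-y-1$. Site $y+1$ has height $1$ at times $u-1$ and $u$. Site $y$ has height $0$ at time $u$, so by \eqref{eq:rule} it has height $-1$ at time $u-1$. Thus edge $y+1$ is a blockade that is destroyed from the left at time $u$. Up to that time its two sides evolve as in isolation. Before time $u$ its endpoints step simultaneously, say $j$ times. The right side therefore begins with a train $v_2$ of $j$ shots. This train ends at initial height $h_0(y+1)+j=1$, and hence at $\ell$.

Run the left side in isolation. It agrees with the shot at each site $x\le y$ up to time $s-x-1$, when $x$ has height $0$. No site steps after this time: at a first such step, each neighbor would have height $0$, $-1$ or $-2$. So $y$ steps exactly $j+1$ times and site $0$ never steps. By the mirror image of Lemma~\ref{lem:shot}, the left side is $ev_1$, where neither end of $e$ steps in isolation. Lemma~\ref{lem:cut} splits $e$ into $\infty$-cells.
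\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}(ii)]
For $z<1$, let $f_0(z)$ and $f_1(z)$ be the weights of prompt and late shots. By \eqref{eq:rde}, $f_0\le1$. By \eqref{eq:single}, $f_1$ is continuous on $[0,1)$, with $f_1(0)=0$. Suppose that $f_1(z)\le1/10$.

We first bound $\sum_k(-1)^kW_k(t,z)$ from below, for any $t\le\infty$. Cyclic trains with no prompt shot contribute at least $-\sum_kf_1^k/k\ge\log(9/10)$. Cut every other cyclic train after each prompt shot. A prompt shot puts no constraint on its successor, so the resulting blocks can be arranged freely.

Let $F$ be the total weight of blocks, and let $\tilde F$ be the same sum with a factor $-1$ per shot. These cyclic trains contribute $\sum_jF^j/j$ to the finite sum $\sum_kW_k(t,z)$. So $|\tilde F|\le F<1$, and their contribution to the alternating sum is $-\log(1-\tilde F)\ge-\log2$. Since $1-\gamma z\ge2a$, equations \eqref{eq:spitzer} and \eqref{eq:W} give
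\begin{equation}\label{eq:common}
1-\tilde A_t(z)\ge2a\,(9/20)^2\ge2a/5.
\end{equation}

Now apply Lemma~\ref{lem:late}. As $\tilde A_\infty=A_\infty$, the words $e$ have total weight $1/(1-A_\infty(z))\le5/(2a)$. The words $v_1$ have weight at most $(11/10)^{j+1}$. Prompt shots with a given $\tau$ have a given length. By \eqref{eq:single}, all shots with a given $\tau$ therefore have weight at most $1/2+1/10=3/5$. Once $v_1$ is chosen, \eqref{eq:arrival} prescribes $\tau$ for each shot of $v_2$ in turn. Hence
$$f_1(z)\le\frac{5p}{2a}\sum_{j\ge0}\Bigl(\frac{11}{10}\Bigr)^{j+1}\Bigl(\frac35\Bigr)^j\le\frac{9p}a\le\frac9{100}.$$

By continuity, $f_1\le1/10$ on all of $[0,1)$. Letting $z\uparrow1$ in \eqref{eq:common} gives $o_t\ge a/5$ for all finite $t$. Then \eqref{eq:iterate} yields $q(t)^2\le C/t$, and \eqref{eq:rho} finishes the proof.
\end{proof}

\section{Applications to ballistic annihilation}

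\begin{proof}[Proof of Corollary~\ref{cor:ba}]
By Lemma~\ref{lem:fresh}, $b(t)\asymp q(t)^2\ge1/(16t)$. In the second phase we proved $q(t)^2\le C/t$, so $b(t)\asymp t^{-1}$. In the first phase we proved $q(t)^2\asymp t^{-1/3}$. It remains to estimate $\mu$ in the first phase.

The ends of an odd $t$-cell have an odd color difference, so the cell contains a mover at time $t$. By \eqref{eq:odd},
$$\mu(t)\ge o_tq(t)^2\ge2aq(t)^4\ge ct^{-2/3}.$$

For the upper bound, let $z\uparrow1$ and $\Lambda\to\infty$ in \eqref{eq:H}. A word with $N_t\ge k$ begins with a train of $k$ shots that all have $\tau\le t$. Hence $\P[N_t\ge k]\le Ct^{5/24}(4/5)^k$, and a union bound gives $\E N_t^*\le C\log t$. Now take $\delta=\lceil t^{2/3}\sqrt{\log t}\,\rceil$ in Proposition~\ref{prop:movers}.
\end{proof}

\end{document}
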